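\documentclass{amsproc}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}
\theoremstyle{plain}
 \newtheorem{thm}{Theorem}
 \newtheorem{prop}{Proposition}
 \newtheorem{lem}{Lemma}
 \newtheorem{cor}{Corollary}
\theoremstyle{definition}
 \newtheorem{dfn}{Definition}
 \newtheorem{rem}{Remark}

\title[A short proof of Tu's theorem]{A short proof of Tu's theorem on higher ramification loci}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{Mathematics Subject Classification (2020): 14E22, 14M17}

\begin{document}
\begin{abstract}
We give a short proof of Tu's extension of the Gaffney--Lazarsfeld theorem to homogeneous spaces of Picard number one. It uses a Galois closure, one Stein factorization and a linear section, and needs no purity theorem or Lefschetz theorem.
\end{abstract}
\maketitle

\section{Introduction}

Consider a finite surjective morphism $f:X\to Y$ of irreducible complex projective varieties, where $Y$ is smooth and $X$ may have arbitrary singularities. Following Gaffney and Lazarsfeld \cite{GL80}, one attaches to each $x\in X$ its \emph{local degree} $e_f(x)$, the number of sheets of $f$ that meet at $x$. This filters $X$ by the higher ramification loci
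\[
R_\ell(f)=\{x\in X\mid e_f(x)>\ell\}.
\]
The purpose of this note is to prove the following theorem of Tu from textbook facts alone.

\begin{thm}[{\cite[Theorem 1]{Tu13}}]\label{main}
Let $G$ be a connected linear algebraic group over $\mathbb C$, and let $Y=G/P$ be a projective homogeneous space of dimension $n$ and Picard number one. Let $X$ be an irreducible projective variety and $f:X\to Y$ a finite surjective morphism of degree $d>1$. Then for $0\le \ell\le\min\{d-1,n\}$ the set $R_\ell(f)$ is nonempty and
\[
\operatorname{codim}_X R_\ell(f)\le \ell .
\]
\end{thm}

For $Y=\mathbb P^n$ this is \cite[Theorem 1]{GL80}. Debarre proved an analogue for simple abelian varieties \cite[Theorem 7.1]{Deb95}.

The proofs in \cite{GL80} and \cite{Tu13} share an idea, which we also use. If some, but not all, of the sheets coincide along a subvariety $S$, and $X\times_YS$ is connected, then a further sheet joins them somewhere on $S$. Gaffney and Lazarsfeld get the connectedness from the Fulton--Hansen theorem and the codimension bound by induction on $n$. Tu gets the connectedness from Kleiman's transversality theorem and a Lefschetz theorem of Koll\'ar \cite[Theorem 2]{Kol13}, whose proof studies fundamental groups of chains of translates of a subvariety. He then bounds the codimension by Lazarsfeld's extension of Zariski's purity theorem \cite[Theorem 2.2]{Laz80}, which rests on a further, local, connectedness theorem.

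We work on the Galois closure $W\to Y$ of $f$, where the sheets become $d$ morphisms $W\to X$. Two observations then replace the results just named.

First, for a curve $C$ mapping nontrivially to $Y$, \emph{every connected component of $W\times_YC$ meets the preimage of every divisor of $W$}. A deck transformation that fixes a divisor pointwise therefore preserves each component. Such transformations generate the Galois group, so there is only one component. This works for an arbitrary curve, with no general position argument.

Second, we apply connectedness to \emph{every curve} in the locus where $\ell$ sheets coincide, instead of applying it once to the locus. The next locus then meets all these curves, so its dimension is smaller by at most one. Thus nonemptiness and the codimension bound are proved together.

The connectedness statement itself (Proposition \ref{conn}) is not new. Besides following from \cite{Kol13} as in \cite{Tu13}, it belongs to the theory of generating subvarieties of Chow \cite{Cho69} and B\u{a}descu--Schneider \cite{BS02}. See also the Bertini theorem of Paranjape and Srinivas \cite[Proposition 1]{PS89}, which we cite after \cite[Proposition 1.3]{Per10}. The principle that a moving subvariety which meets every divisor forces an auxiliary cover to be unramified comes from this literature; a general form is in \cite[\S3]{Hal26}. The incidence variety we use is that of Kleiman \cite{Kle74} and also appears in \cite{Tu13}, and the argument about generators of the Galois group is classical (compare \cite{Arm68}). Our contribution is the short route through these ideas to Theorem \ref{main}. None of the results quoted in this introduction is assumed.

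There is also an approach through the vector bundle $(f_*\mathcal O_X/\mathcal O_Y)^*$. When $X$ is smooth, its ampleness implies Theorem \ref{main} \cite[Example 6.3.56]{Laz04}. Du and Fang \cite{DF} have recently proved this ampleness for smooth $X$, using Hodge modules and filtered localization.

Our proof also shows that, for $\ell<d$, the locus $R_\ell(f)$ meets every closed subvariety of $X$ of dimension at least $\ell$ (Corollary \ref{sub}).

\section{Preliminaries}

We keep the notation of Theorem \ref{main}. Fiber products are regarded as algebraic sets. For these, connectedness means the same in the Zariski and the classical topology.

\begin{dfn}[{\cite[page 54]{GL80}}]
Let $U$ be a small connected classical neighborhood of $y\in Y$, so that $f^{-1}(U)$ is the disjoint union of connected open neighborhoods $V(x)$ of the points $x\in f^{-1}(y)$. The \emph{local degree} $e_f(x)$ is the degree of $V(x)\to U$, that is, the number of points of $V(x)$ over a general point of $U$.
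\end{dfn}

Let $L$ be a Galois closure of $\mathbb C(X)/\mathbb C(Y)$, put $\Gamma=\operatorname{Gal}(L/\mathbb C(Y))$, and let $p:W\to Y$ be the normalization of $Y$ in $L$. Then $W$ is an irreducible projective variety, $p$ is finite, and $\Gamma$ acts on $W$ with quotient $Y$. In particular, the fibers of $p$ are the $\Gamma$-orbits.

\begin{dfn}
Since $X$ is finite over $Y$, the $d$ embeddings $\mathbb C(X)\to L$ over $\mathbb C(Y)$ define finite surjective morphisms
\[
s_0,\dots,s_{d-1}:W\to X,\qquad f\circ s_i=p .
\]
We call them the \emph{sheets} of $f$.
\end{dfn}

\begin{lem}\label{sheets}
For every $w\in W$, the list $s_0(w),\dots,s_{d-1}(w)$ contains each point $x\in f^{-1}(p(w))$, and it does so exactly $e_f(x)$ times.
\end{lem}

\begin{proof}
As $s_0$ is surjective, $x=s_0(\gamma w)$ for some $\gamma\in\Gamma$. Since $s_0\circ\gamma$ is a sheet, $x$ is in the list. Now take $w'$ close to $w$ and lying over a general point of $Y$. The sheets are distinct morphisms, so the $s_i(w')$ are the $d$ distinct points of $f^{-1}(p(w'))$. By continuity, $s_i(w')\in V(x)$ if and only if $s_i(w)=x$.
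\end{proof}

In particular $R_\ell(f)$ is Zariski closed: it is the image under $s_0$ of the closed set where at least $\ell$ other sheets agree with $s_0$.

We use three standard facts.
\begin{enumerate}
\item[(a)] The parabolic subgroup $P$ is connected, and $Y$ is simply connected, since it is smooth and contains $\mathbb C^n$ as a dense Zariski open set \cite[\S\S11, 14]{Bor91}. Hence $Y\setminus F$ is simply connected for each Zariski closed $F\subset Y$ of codimension at least two, because $F$ has real codimension at least four.
\item[(b)] Every prime divisor of $Y$ meets every closed curve in $Y$. Indeed, the Picard number is one, so the divisor is numerically a positive multiple of a hyperplane section.
\item[(c)] (Stein factorization \cite[Corollary III.11.5]{Har77}.) A projective morphism of varieties factors as a projective surjection with connected fibers followed by a finite morphism.
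\end{enumerate}

\begin{rem}
As in \cite{Tu13}, the codimension in Theorem \ref{main} is $n-\dim R_\ell(f)$. The bound can fail for individual components when $X$ is not normal: identifying two points of an unramified fiber creates an isolated point of $R_1(f)$.
\end{rem}

\section{Proof of Theorem \ref{main}}

We first prove the connectedness statement, and then deduce the theorem by adding one sheet at a time.

\begin{prop}\label{conn}
Let $C$ be an irreducible projective curve and $\varphi:C\to Y$ a nonconstant morphism. Then $X\times_YC$ is connected.
\end{prop}

\begin{proof}
The set $K=W\times_YC$ maps onto $X\times_YC$, so it suffices to show that $K$ is connected. The group $\Gamma$ acts on $K$ through the first factor, and its orbits are the fibers of $K\to C$. Let $N$ be the kernel of the action of $\Gamma$ on the set of connected components of $K$. It is enough to prove that $N=\Gamma$. For then the images of the components are disjoint closed sets covering $C$, so there is only one.

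\smallskip
\emph{Step 1: if $D\subset W$ is a prime divisor, every connected component of $K$ contains a point $(w,c)$ with $w\in D$.} Put
\[
Z=\{(g,w,c)\in G\times W\times C\mid p(w)=g\,\varphi(c)\}.
\]
The projection $Z\to W\times C$ is a base change of the smooth morphism $G\times Y\to Y\times Y$, $(g,y)\mapsto(gy,y)$, whose fibers are isomorphic to $P$. So it is an open map with irreducible fibers onto an irreducible variety, and $Z$ is irreducible. Let
\[
Z\xrightarrow{\ \alpha\ }G'\longrightarrow G
\]
be the Stein factorization of the projection to $G$. Then $G'$ is irreducible and finite over $G$. The fiber of $Z$ over $1\in G$ is $K$, so each connected component of $K$ is a fiber of $\alpha$.

Let $Z_D\subset Z$ be the closed subset where $w\in D$. By (b), the divisor $p(D)$ meets the curve $g\,\varphi(C)$ for every $g$, which means that $Z_D$ maps onto $G$. Thus the closed set $\alpha(Z_D)$ has dimension at least $\dim G$, and so it is all of $G'$. Hence $Z_D$ meets every fiber of $\alpha$, as required.

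\smallskip
\emph{Step 2: $N=\Gamma$.} If $\gamma\in\Gamma$ fixes a prime divisor of $W$ pointwise, then by Step 1 it has a fixed point on each component of $K$, so $\gamma\in N$. Therefore
\[
F=\bigcup_{\gamma\in\Gamma\setminus N}p\bigl(\{w\in W\mid \gamma w=w\}\bigr)
\]
has codimension at least two in $Y$. Every point of $W^0=p^{-1}(Y\setminus F)$ has its stabilizer inside $N$, so the finite group $\Gamma/N$ acts freely on $W^0/N$, with quotient $Y\setminus F$. In the classical topology, $W^0/N\to Y\setminus F$ is thus a covering space of degree $|\Gamma/N|$. It is connected because $W^0$ is irreducible, so its degree is one by (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We show by induction on $\ell\le\min\{d-1,n\}$ that, after renumbering $s_1,\dots,s_{d-1}$, the closed set
\[
A_\ell=\{w\in W\mid s_0(w)=s_1(w)=\dots=s_\ell(w)\}
\]
is nonempty of dimension at least $n-\ell$. This proves the theorem, because $s_0$ is finite and $s_0(A_\ell)\subset R_\ell(f)$ by Lemma \ref{sheets}.

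We have $A_0=W$. Let $1\le\ell\le\min\{d-1,n\}$, assume that $\dim A_{\ell-1}\ge n-\ell+1$, and put
\[
B=\bigcup_{j=\ell}^{d-1}B_j,\qquad B_j=\{w\in A_{\ell-1}\mid s_j(w)=s_0(w)\}.
\]
Let $C\subset A_{\ell-1}$ be any closed irreducible curve. By Proposition \ref{conn} applied to $p|_C$, the set $X\times_YC$ is connected. By Lemma \ref{sheets}, it is the union of the graphs of $s_0|_C,\dots,s_{d-1}|_C$. The first $\ell$ of these graphs coincide, and $\ell<d$, so the graph of $s_0|_C$ meets the graph of $s_j|_C$ for some $j\ge\ell$. In other words, $C$ meets $B$.

Embed $W$ in a projective space. The intersection of $A_{\ell-1}$ with any linear subspace of codimension $n-\ell$ contains a closed curve. Hence $B$ meets every such subspace, so it is nonempty of dimension at least $n-\ell$. The same then holds for some $B_j$. Exchanging $s_j$ and $s_\ell$ turns $B_j$ into $A_\ell$ and completes the induction.
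\end{proof}

The induction can be started on any subvariety, which gives a little more.

\begin{cor}\label{sub}
In the situation of Theorem \ref{main}, let $S\subset X$ be a closed subvariety and let $0\le\ell\le\min\{d-1,\dim S\}$. Then $S\cap R_\ell(f)$ is nonempty of dimension at least $\dim S-\ell$.
\end{cor}

\begin{proof}
Repeat the induction above with $A_\ell\cap s_0^{-1}(S)$ in place of $A_\ell$ and $\dim S$ in place of $n$. It starts because $s_0$ is finite and surjective, so that $\dim s_0^{-1}(S)=\dim S$.
\end{proof}

\end{document}
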